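# Complete Gauging of Chern-Simons $p$-Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-space action of the Chern-Simons $p$-brane is shown to be invariant under its whole algebra of bilinear constraints, and not only under the $W_{1+\infty}$ subalgebra. There is exactly one other bilinear theory, and it has finitely many constraints for every $p$. Both lie inside a largest first class gauge theory. We determine its constraint surface for strings and membranes in any signature, and for all $p$ when the target space has at most two time directions. In Minkowski space it describes a tensionless $(p-1)$-brane in de Sitter space, and so has degrees of freedom in finite target dimension.

&nbsp;

In Ref. [1] Zaikov found that the Dirac procedure for the Chern-Simons (C-S) membrane leads to an infinite family of bilinear constraints, whose Poisson algebra includes the classical $W_{1+\infty}$ algebra in two dimensions. In Ref. [2] he treated the multipliers as gauge fields and obtained an action invariant under this subalgebra. These papers also conclude that the remaining constraints do not generate gauge symmetries of the action, that no finite first class system exists for $p\ge2$, and that the theory is topological when the target dimension $D$ is finite. For the C-S string both a finite [3] and an infinite [4] system were known.

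The C-S brane actions were introduced in [5], and their relation to $W$-geometry was later discussed in [6]. Related finite constraint systems describe the conformal tensionless string [7] and $p$-brane [8]. The scale constraint $P\cdot X\approx0$ has recently been studied for null strings [9], as have locally scale invariant embeddings of null strings in (anti-)de Sitter space [10]. None of these tensionless models has the determinant constraint of the C-S brane. Because of that constraint the Dirac procedure branches, and the system of [1] is one choice of branch. To our knowledge the set of all first class branches has not been determined.

The main purpose of this article is to determine that set, which is done in statement (IV) below. We first gauge the whole algebra of [1,2], find all bilinear systems, and obtain the exact order at which the infinite one truncates. We then pass to the largest first class theory and solve its constraints. The mechanism which produces the gauge transformations is the standard one [11]. Its use with differential operators is familiar from $W_\infty$ gravity [12] and from higher spin couplings of scalar fields [13]. Everything below is classical.

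Let us fix the notation. The fields $X,P$ are smooth functions on the torus $T^p$, $p\ge1$. They take values in a real space $V$ with $D-r$ space directions and $r\le D-r$ time directions, so that $r$ is the largest dimension of a totally null subspace. The action is

$$S=\kappa\int d\tau\,d^p\sigma\sqrt{-\det(X_{,A}\cdot X_{,B})},\qquad X_{,*}=X,\quad A,B=*,0,\dots,p,\tag{1}$$

with $\kappa\neq0$. Denote by $\mathcal A$ the Lie algebra of scalar operators $v=v^*+v^j\partial_j$ on $T^p$, and by $\bar v=v^j\partial_j$ the vector part of $v$. A dagger denotes the formal adjoint. At each point

$$g_X(u,v)=uX\cdot vX\tag{2}$$

is a symmetric form on $\mathbb R^{p+1}$. Let $G$ be its determinant in the basis $\partial_*=1,\partial_1,\dots,\partial_p$. The primary constraints of (1), which are our starting point, are [1,2]

$$\phi_\perp=P^2+\kappa^2G,\qquad \phi_j=P\cdot\partial_jX,\qquad \phi_*=P\cdot X.\tag{3}$$

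We shall often use the Leibniz rule in the form

$$Y\cdot Y'\equiv0\quad\Longrightarrow\quad uY\cdot Y'=-Y\cdot uY'\qquad(u\in\mathcal A).\tag{4}$$

With a multi-index $m$, the constraints and the action of [2] read

$$X\cdot\partial^mX\approx0,\qquad P\cdot\partial^mP\approx0,\qquad P\cdot\partial^mX\approx0,\tag{5}$$

$$S=\int d\tau\,d^p\sigma\Big(P\cdot\dot X-\sum_m\big(\alpha_m\,X\cdot\partial^mX+\beta_m\,P\cdot\partial^mP+\gamma_m\,P\cdot\partial^mX\big)\Big).\tag{6}$$

In each configuration an arbitrary finite number of the multipliers is nonzero. Collect them into operators

$$\gamma=\sum\gamma_m\partial^m,\qquad \alpha=\sum\big(\alpha_m\partial^m+(\alpha_m\partial^m)^\dagger\big),$$

with $\beta$ defined like $\alpha$, and put

$$Z=\begin{pmatrix}X\\P\end{pmatrix},\qquad A=\begin{pmatrix}\gamma&\beta\\-\alpha&-\gamma^\dagger\end{pmatrix},\qquad\Omega(Z,Z')=\int d^p\sigma\,(P\cdot X'-X\cdot P').\tag{7}$$

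The matrices $A$ are exactly the $2\times2$ matrices of differential operators which satisfy $\Omega(AZ,Z')+\Omega(Z,AZ')=0$. They form a Lie algebra $\mathfrak g$. The smeared constraints (5) are $Q_A=\frac12\Omega(Z,AZ)$, and $\{Q_A,Q_B\}=Q_{[A,B]}$.

(I) *For every $p$ and every $\tau$-dependent $\epsilon\in\mathfrak g$, the action (6) is invariant, up to a boundary term in $\tau$, under*

$$\delta Z=\epsilon Z,\qquad\delta A=\dot\epsilon+[\epsilon,A].\tag{8}$$

Indeed, up to a boundary term $S=\frac12\int d\tau\,\Omega(Z,\dot Z-AZ)$. Eq. (8) gives $\delta(\dot Z-AZ)=\epsilon(\dot Z-AZ)$, and $\epsilon$ preserves $\Omega$.

If $\epsilon$ has entries $a,b,c$ in place of $\alpha,\beta,\gamma$, then

$$\begin{aligned}\delta\alpha&=\dot a-c^\dagger\alpha-\alpha c+\gamma^\dagger a+a\gamma,\\ \delta\beta&=\dot b+c\beta+\beta c^\dagger-\gamma b-b\gamma^\dagger,\\ \delta\gamma&=\dot c+[c,\gamma]+\beta a-b\alpha.\end{aligned}\tag{9}$$

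The symmetry gauged in [2] is the case $a=b=0$. The other two families are symmetries once the three sequences of gauge fields are allowed to mix as in (9).

The Stueckelberg symmetry of [2] expresses the fact that only the self-adjoint parts of $\sum\alpha_m\partial^m$ and $\sum\beta_m\partial^m$ enter (6). Its coefficients, defined there recursively, have a closed form. The formal series $F(z)=\sum_m z^m\,X\cdot\partial^mX/m!$ satisfies $F(z)=e^{z\cdot\partial}F(-z)$. Hence its odd and even parts in $z$ are related by

$$F_{\rm odd}=\tanh\big(\tfrac12\,z\cdot\partial\big)\,F_{\rm even}.\tag{10}$$

We ask next which other bilinear systems can be gauged. By a bilinear system we mean a translation invariant subalgebra $\mathfrak h\subset\mathfrak g$ which contains all smeared $\phi_*,\phi_j$ and on whose zero set $\phi_\perp$ vanishes. One example is

$$X^2\approx0,\qquad P^2\approx0,\qquad P\cdot X\approx0,\qquad P\cdot\partial_jX\approx0.\tag{11}$$

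Here $\alpha,\beta$ are functions and $\gamma\in\mathcal A$, and these close by (9). Moreover $\phi_\perp$ is a combination of (11) and their derivatives, since the first row of $g_X$ is $(X^2,\frac12\partial_jX^2)$. Eqs. (11) are the constraints of the conformal $p$-brane [7,8]. Thus a finite first class system exists for every $p$.

(II) *For $D\ge p+1$ the only bilinear systems are (5) and (11).*

(For a related classification in one variable see [14].) The element $c=1$ acts on $\alpha,\gamma,\beta$ with weights $-2,0,2$, so $\mathfrak h=\mathfrak h_-\oplus\mathfrak h_0\oplus\mathfrak h_+$. If $\mathfrak h_+$ were zero, every pair $(0,P)$ would satisfy the constraints. If $\mathfrak h_-$ were zero, every pair $(X,0)$ would. In neither case would $\phi_\perp$ vanish, so both spaces are nonzero.

The space $\mathfrak h_+$ is stable under $R_cB=cB+Bc^\dagger$ for $c\in\mathfrak h_0$. Suppose it contains an operator of order $n$, which is even by self-adjointness. Taking $c$ to be a function shows that the principal symbols of order $n$ in $\mathfrak h_+$ form a module over the functions. Vector fields vanishing at a point act on the values of the symbols there through $gl(p)$, which is irreducible on homogeneous polynomials of degree $n$. By translation invariance and a partition of unity, all symbols of order $n$ therefore occur. Further,

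$$2R_{f^2}B-R_f^2B=[f,[f,B]]$$

has order $n-2$ for a suitable function $f$ if $n\ge2$. By induction $\mathfrak h_+$ contains all self-adjoint operators of order at most $n$. The same holds for $\mathfrak h_-$. In particular $\mathfrak h$ contains (11).

If $\mathfrak h$ is larger, then $\mathfrak h_0$ contains an operator $c$ of order at least two, because $\mathfrak h_0\supset\mathfrak h_+\mathfrak h_-$. Commuting with a function if necessary, we may take its order even. Then $R_c$ multiplies principal symbols by twice the symbol of $c$, so the operators $R_c^k1$ have unbounded order. Hence $\mathfrak h_+$, and likewise $\mathfrak h_-$, contains every self-adjoint operator $B$. Finally $\mathfrak h_0$ contains all $B$ and all $[B,f]$, whose symbols span those of every order. So $\mathfrak h=\mathfrak g$, which proves (II).

It was observed in [1] that for finite $D$ only finitely many of the constraints (5) are independent. The exact order needed does not depend on $p$.

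(III) *Let $\nu=\min\big(r,\lfloor(D-1)/2\rfloor\big)$. The equations (5) with $|m|\le2\nu$ imply all the others. If $\nu\ge1$, those with $|m|\le2\nu-1$ do not.*

We use osculating spaces, as in Calabi's work on isotropic curves [15]. Let $E_k$ be the span at a point of the derivatives of $X$ and $P$ of order at most $k$, and let $E_{-1}=0$. By (4), $E_\nu$ is totally null. By continuity it suffices to work on the dense open set where $E_0,\dots,E_{\nu+1}$ have locally constant dimension. If $E_k=E_{k-1}$ for some $k\le\nu+1$, all derivatives lie in $E_\nu$ and (5) follows.

Otherwise $\dim E_\nu\ge\nu+1$. This forces $D=2\nu+2$, $E_\nu=E_\nu^\perp$ and $\dim E_\nu/E_{\nu-1}=1$. On sections of $E_\nu$ the expression $w\cdot\partial_jw'$ is a pointwise skew form which vanishes for $w'\in E_{\nu-1}$. It descends to the one-dimensional quotient and is therefore zero. Thus $E_{\nu+1}\subset E_\nu^\perp=E_\nu$, a contradiction.

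For the second assertion write $(\cos\theta-1)^\nu=\sum_{k=0}^\nu(-1)^{\nu-k}c_k\cos k\theta$, where all $c_k>0$. Take $P=0$. Let $X$ have components $\sqrt{c_0}$, $\sqrt{c_k}\cos k\sigma_1$, $\sqrt{c_k}\sin k\sigma_1$ along orthogonal axes of square $(-1)^{\nu-k}$. This uses $\nu+1$ space directions and $\nu$ time directions, which are available. Then $X(\sigma)\cdot X(\sigma')=(\cos(\sigma_1-\sigma_1')-1)^\nu$, so (5) holds below order $2\nu$ and fails at that order.

Now we drop the assumption that the constraints are bilinear. Let $\mathfrak L$ be the Lie algebra generated under the Poisson bracket by the smeared primary constraints (3), and let $\mathcal M$ be its common zero set. Any ideal of constraints which contains (3) and is closed under brackets contains $\mathfrak L$. Hence $\mathcal M$ is the largest first class constraint surface. The corresponding gauge theory is

$$S=\int d\tau\Big(\int d^p\sigma\,P\cdot\dot X-H\Big),\qquad\delta Z=\{Z,\epsilon\},\qquad\delta H=\partial_\tau\epsilon+\{\epsilon,H\},\tag{12}$$

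where $H(\tau),\epsilon(\tau)\in\mathfrak L$ and $\partial_\tau$ acts on the test functions. Up to a total derivative, $\delta Z$ changes the integrand by $\partial_\tau\epsilon-\{H,\epsilon\}$, and $\delta H$ cancels this. The real problem is to find $\mathcal M$.

The two terms of $\phi_\perp$ have different weights under the constant rescaling generated by $\phi_*$. Therefore $\mathfrak L$ contains $K[f]=\frac12\int fP^2$ and $G[h]=\int hG$ separately. Let $\mathfrak L_0$ be the algebra they generate. Both $P^2$ and $G$ transform as densities under diffeomorphisms and homogeneously under local rescalings. So $\mathfrak L$ is the sum of $\mathfrak L_0$ and the space of functionals $\int P\cdot vX$, $v\in\mathcal A$. The flows of $K[f]$ and $G[h]$ are

$$T_f:\ X\to X+fP,\qquad U_h:\ P\to P-2\,\partial_A^\dagger\big(h\,({\rm adj}\,g_X)^{AB}\partial_BX\big),\tag{13}$$

where $A,B=*,1,\dots,p$ and adj is the matrix of cofactors. If a nowhere vanishing $u\in\mathcal A$ lies in the kernel of $g_X$, then ${\rm adj}\,g_X=\mu\,u\otimes u$ with a smooth function $\mu$, and

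$$U_h:\ P\to P-2u^\dagger(h\mu\,uX).\tag{14}$$

Here $\mu\ne0$ exactly where $g_X$ has rank $p$. We need three properties of $\mathcal M$ and these flows.

(a) The bracket with $K[f]$ lowers the degree in $X$, and the bracket with $G[h]$ lowers the degree in $P$. For $F\in\mathfrak L$ the functionals $F\circ T_f$ and $F\circ U_h$ are thus finite sums of brackets and belong to $\mathfrak L$. In particular (13) preserves $\mathcal M$.

(b) If a set of configurations is invariant under (13), and $P^2=G=0$ on it, then $\mathfrak L_0$ vanishes on it. This follows by repeated differentiation along the flows. It also holds for configurations on an open set $O$, with test functions supported in $O$.

(c) A multiple bracket is linear in each of its test functions. Integrate by parts to remove all derivatives from the first one. The bracket then vanishes for all test functions supported in $O$ if and only if the resulting coefficients, which are differential polynomials in $X,P$, vanish on $O$. Hence membership in $\mathcal M$ is a local condition and may be checked on a dense open set.

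We can now state the main result.

(IV) *Let $p\le2$ or $r\le2$. A configuration belongs to $\mathcal M$ if and only if*

$$P^2=P\cdot X=P\cdot\partial_jX=0\tag{15}$$

*and a dense subset of $T^p$ is covered by open sets on each of which one of the following holds.*

*Degenerate case: $g_{X+tP}$ has rank at most $p-1$ for all real $t$.*

*Ruled case: there is a nowhere vanishing $u\in\mathcal A$ such that, for all $v\in\mathcal A$ and all $m,n\ge0$,*

$$w\cdot vY=0,\qquad w\in\{u^{m+1}X,\ u^mP\},\quad Y\in\{u^nX,\ u^nP\}.\tag{16}$$

*These conditions are sufficient for all $p$ and $r$.*

For $u=1$, Eq. (16) is the system (11), whose solutions include those of (5). For $\bar u\ne0$ it is a tower of higher spin constraints along a family of curves selected by the configuration itself, and it does not require $X^2=0$.

We begin with a consequence of (15). The vector $P$ is orthogonal to all $vX$ and $vP$. Since $v(X+fP)=vX+f\,vP+(\bar vf)P$, we get

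$$g_{X+fP}=g+2fk+f^2\ell,\qquad g=g_X,\quad k(v,v')=vX\cdot v'P,\quad \ell(v,v')=vP\cdot v'P.\tag{17}$$

The form $k$ is symmetric, because $k(v,v')=-P\cdot v'vX$ and $[v,v']\in\mathcal A$. Also $k(1,\cdot)=\ell(1,\cdot)=0$.

To prove sufficiency we exhibit invariant sets. In the degenerate case take all pairs $(X+fP,P)$. By (17) the cofactors of the metric vanish on them, so $G=0$ and $U_h$ acts trivially.

In the ruled case let $\mathcal W$ be the span, over the smooth functions, of the vectors $w$ in (16). It is stable under $u$ and $u^\dagger$. Take all pairs $(X+w,w')$ with $w,w'\in\mathcal W$. For $Y=X+w$ we have $uY\in\mathcal W$ and $uY\cdot vY=0$ for all $v$. So $u\in\ker g_Y$ and $G=0$, while $w'^2=0$. By (13) and (14) this set is invariant. In both cases (b) and (c) give $(X,P)\in\mathcal M$.

Necessity rests on the following rigidity property, which makes the flows (13) linear. *Let $p\le2$ or $r\le2$, and let $(X,P)\in\mathcal M$. Suppose that on an open set $O$ we have $X^2\neq0$ and $\ker g_X$ is the line spanned by $u$. Then on $O$*

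$$g_{X+fP}(u,\cdot)=0\quad\text{for every } f.\tag{18}$$

Put $Y_t=X+tP$ and $g_t=g_{Y_t}$. By (a), $\det g_t=0$. Near a point of $O$ and for small $t$, the kernel of $g_t$ is therefore spanned by a smooth $u_t$ with $u_0=u$, and $\mu_t\neq0$. Since $g_t(1,1)=X^2\neq0$, the vector part $\bar u_t$ is nonzero. The functionals $G[h]\circ T_t$ and $G[h']\circ T_{t'}$ belong to $\mathfrak L$, so their bracket vanishes:

$$4(t'-t)\int u_t^\dagger\big(h\mu_t\,u_tY_t\big)\cdot u_{t'}^\dagger\big(h'\mu_{t'}\,u_{t'}Y_{t'}\big)=0.$$

Let $t\ne t'$. Removing the derivatives from $h$ and collecting the second derivatives of $h'$ gives $u_tY_t\cdot u_{t'}Y_{t'}=0$. Thus the three forms

$$g+2tk+t^2\ell,\qquad g+2t'k+t'^2\ell,\qquad g+(t+t')k+tt'\ell$$

all vanish on the pair $(u_t,u_{t'})$. These linear equations are independent, so $g(u_t,u_{t'})=0$. By continuity this holds also for $t=t'$. Let $z=\partial_tu_t|_{t=0}$. Differentiating this identity in $t$ and $t'$, and $g_t(u_t,\cdot)=0$ in $t$, we obtain

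$$g(z,z)=0,\qquad g(z,\cdot)=-2k(u,\cdot),\qquad g(z,1)=0.\tag{19}$$

Suppose that $k(u,\cdot)\ne0$ somewhere. It is then nonzero on an open set, which must contain a point with $P\neq0$. At that point $z$ is a nonzero null vector of the nondegenerate $p$-dimensional space $\mathbb R^{p+1}/\ker g$, orthogonal to the non-null vector $1$. This requires $p\ge3$.

At the same point $P$, $uX$ and $zX$ are null and mutually orthogonal. The vector $uX$ is not a multiple of $P$, since otherwise $k(u,v)=uX\cdot vP=0$. The vector $zX$ is not in the span of $P$ and $uX$, since these two are orthogonal to all $vX$ and, by (19), $zX$ is not. This requires $r\ge3$.

Our hypothesis excludes having both $p\ge3$ and $r\ge3$, so $k(u,\cdot)=0$. Applying this conclusion to $(Y_t,P)\in\mathcal M$ gives $(\partial_tg_t)(u_t,\cdot)=0$ for small $t$. Then $\partial_tu_t\in\ker g_t$, so the direction of $u_t$ is constant. The polynomial $g_t(u,\cdot)$ vanishes for small $t$, hence for all $t$, and (18) follows from (17).

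Now let $(X,P)\in\mathcal M$. Eq. (15) holds, and we must find, inside any nonempty open set, a smaller one on which one of the two cases of (IV) occurs. If $X^2$ vanishes throughout the set, (16) holds with $u=1$. Otherwise shrink the set so that $X^2\neq0$. If it is not degenerate, some $g_t$ has rank $p$ on a smaller open set $O$. Condition (16) is unchanged by $X\to X+tP$, so we may take $t=0$. Let $u$ span the kernel. As $\bar u\neq0$, we may also assume that there is a function $s$ on $O$ with $\bar us=1$.

Keep this $u$ fixed and consider the linear maps $T_f$ and

$$\widetilde U_h:\ P\to P+u^\dagger(h\,uX),$$

with $f,h$ compactly supported in $O$. Apply to $(X,P)$ a finite product of maps $T_{t_if_i}$ and $\widetilde U_{t_ih_i}$. For small $t_i$ every intermediate configuration has $X^2\ne0$ and a metric of rank at least $p$ on $O$.

By induction along the product, every intermediate configuration lies in $\mathcal M$ and has kernel $u$. For a factor $T$ this follows from (a) and (18). For a factor $\widetilde U_h$ it follows from (a) and (14), because on the configuration at hand $\widetilde U_h$ agrees with $U_{-h/2\mu}$. The final configuration therefore satisfies

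$$uX\cdot vX=0\qquad(v\in\mathcal A)\tag{20}$$

on $O$. This equation is polynomial in the $t_i$, so it holds on the whole orbit of the linear group. We may consequently vary it along any element of the Lie algebra generated by the infinitesimal $T_f$ and $\widetilde U_h$.

The commutator of these two generators is block diagonal and acts on $X$ by

$$fu^\dagger hu=fh\,u^\dagger u-f(\bar uh)\,u.$$

Choose $h=1$ and $h=s$ on the support of $f$. Since $u^\dagger+u$ is a function, we obtain all operators $fu$ and $fu^2$. Next,

$$[au^2,bu^m]=\big(2a\,\bar ub-mb\,\bar ua\big)u^{m+1}+\text{lower positive powers of }u.$$

The choices $(a,b)=(1,sf)$ and $(s,f)$, with $a$ cut off away from the support of $f$, give leading coefficients differing by $(m+2)f$. By induction the algebra contains

$$\delta X=f\,u^mX,\qquad m\ge1.\tag{21}$$

These are $W_\infty$ transformations along the integral curves of $\bar u$.

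Vary (20) by (21) and evaluate at a point where $f=0$ and $\bar uf=1$. The result is

$$u^mX\cdot vX+(\bar vf)\,uX\cdot u^mX=0.$$

Taking $v=1$ gives $u^mX\cdot X=0$ for all $m\ge1$. By (4), $uX\cdot u^mX=0$ as well. Hence $u^mX\cdot vX=0$ on the orbit for all $v$ and all $m\ge1$.

In this last identity replace $X$ by $X+fP$. The terms linear in $f$ give

$$u^m(fP)\cdot vX+u^mX\cdot v(fP)=0.\tag{22}$$

Take $m\ge2$ and, locally, $f=(s-s_0)^2$. At $s=s_0$ we find $u^{m-2}P\cdot vX=0$. Thus $u^mP\cdot vX=0$ on the orbit for all $m\ge0$. Applying $T_f$ with $f=1$ locally then gives $u^mP\cdot vP=0$, and (22) with $f=1$ gives $u^mX\cdot vP=0$ for $m\ge1$.

This is (16) for $n=0$. If (16) holds for some $Y$, then by (4) and $[u,v]\in\mathcal A$,

$$w\cdot v(uY)=w\cdot u(vY)=-uw\cdot vY=0.$$

So it holds for every $n$, and the proof of (IV) is complete.

The hypothesis of (IV) cannot be dropped, since the statement fails already for $p=r=3$. Let $D=7$. Choose a unit space vector $e$ and a three-dimensional totally null subspace $N\perp e$. Choose a skew operator $\Lambda$ on $V$ such that

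$$n\cdot\Lambda(e+z)=n^3+z^1n^2-z^2n^1\qquad(n,z\in N).$$

Consider all local configurations

$$X=\exp(\sigma_3\Lambda)(e+z),\qquad P=\exp(\sigma_3\Lambda)\,n,\tag{23}$$

with $N$-valued functions $z,n$. They have $P^2=0$, $X^2=1$ and $g_{11}=g_{12}=g_{22}=0$. Hence $G=0$ and ${\rm adj}\,g=-u\otimes u$ with $u=g_{23}\partial_1-g_{13}\partial_2$. As $u$ contains no $\partial_3$, the set (23) is invariant under (13). By (b), its members with $n=0$ satisfy all the equations of $\mathcal M$.

For $z=\big(\sigma_1,\sigma_2,\frac12(\sigma_1^2+\sigma_2^2)\big)$ one finds

$$u=(\sigma_1+\sigma_2)\partial_1+(\sigma_2-\sigma_1)\partial_2,\qquad uX\cdot\partial_3(u^2X)=2(\sigma_1^2+\sigma_2^2).$$

Away from $\sigma_1=\sigma_2=0$ the metric has rank three, so the configuration is not degenerate. It is not ruled either: an operator satisfying (16) must be a multiple of $u$, and (16) is unchanged by rescaling $u$. The substitution $\sigma_j\to\sin\sigma_j$ puts this example on the torus.

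We turn to the physical content of (12) in Minkowski space, where the whole Dirac chain reduces to a single further equation.

(V) *Let $r=1$, let $p$ be arbitrary and let $P$ be nowhere zero. Then $(X,P)\in\mathcal M$ if and only if (15) holds together with*

$$\det\big(\partial_AX\cdot\partial_BX+\partial_AP\cdot\partial_BP\big)=0,\qquad A,B=*,1,\dots,p.\tag{24}$$

*For $D\ge p+2$ the surface $\mathcal M$ contains a family described by $D-p-1$ canonical pairs of functions of $p-1$ variables, no nonzero variation of which is a gauge transformation.*

The space $P^\perp/\mathbb RP$ is Euclidean. At a given point let $B$ and $C$ be the linear maps from $\mathbb R^{p+1}$ to this space induced by $v\mapsto vX$ and $v\mapsto vP$. On $\mathcal M$ we have $\det g_t=0$, so $B+tC$ has a kernel for every real $t$. Its minors are polynomials in $t$, so $B+iC$ has a kernel too. Since $B^TC=k$ is symmetric,

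$$(B-iC)^T(B+iC)=g+\ell,$$

and (24) follows.

Conversely, assume (15) and (24). On the dense open set where $g+\ell$ has locally constant rank, choose locally a smooth nonzero $u$ in its kernel. By positivity $uX$ and $uP$ are multiples of $P$. Then every $w$ in (16) is a multiple of $P$, and (16) holds. This proves the first assertion.

Where $X^2\neq0$ we can use the scale symmetry to set $X^2=1$. Then $uX\cdot X=0$ gives $u^*=0$, so $u=\partial_s$ in suitable local coordinates $(s,y^1,\dots,y^{p-1})$. The solution is

$$X=x(y)+a(s,y)\,\Pi(y),\qquad P=b(s,y)\,\Pi(y),\tag{25}$$

$$x^2=1,\qquad\Pi\cdot x=\Pi\cdot\frac{\partial x}{\partial y^j}=\Pi^2=0.\tag{26}$$

Eqs. (26) are the constraints of a tensionless $(p-1)$-brane in the de Sitter space $x^2=1$.

The functions $a,b$ are pure gauge whenever (25) holds on all of $S^1\times T^{p-1}$ with $b>0$ and with $x$ a spacelike immersion. To see this, normalize $\Pi$ so that $b$ has mean value one in $s$, and write $1-b=\partial_s\psi$. While $b>0$, the maps $T_f$ change $a$ arbitrarily. For small $a$ we have $\mu\neq0$, so (14) adds $\partial_s(\chi\,\partial_sa)$ to $b$, with $\chi$ arbitrary. Using $a=\varepsilon\sin s$ and then $a=\varepsilon\cos s$, we can add $\partial_s(\psi\cos^2s)/M$ and then $\partial_s(\psi\sin^2s)/M$. For large $M$ this can be repeated $M$ times with $b$ remaining positive. The result is $b=1$, after which we set $a=0$.

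It remains to show that the data (26) are not pure gauge. For $D\ge p+2$ embed $T^{p-1}$ with trivial normal bundle in the sphere $S^{D-2}$ given by $x^0=0$. Let $(y,q^i)$, $i=1,\dots,D-p-1$, be coordinates on a tubular neighbourhood. For small functions $q^i(y)$ let $x(y)$ be their graph. For a nowhere vanishing $\rho=(\rho_i(y))$ let $\vec\Pi$ be the tangent vector to the sphere dual to the covector $\rho_i\big(dq^i-(\partial q^i/\partial y^j)\,dy^j\big)$, and put $\Pi=(|\vec\Pi|,\vec\Pi)$. Then (26) holds, the pair $X=x$, $P=\Pi$ lies in $\mathcal M$, and

$$\int d^p\sigma\,P\cdot\delta X=2\pi\int d^{p-1}y\,\rho_i\,\delta q^i.\tag{27}$$

Thus $\Omega$ is nondegenerate on this family. Every $F\in\mathfrak L$ vanishes on the family, so the gauge direction generated by $F$ is $\Omega$-orthogonal to it. Such a direction can be tangent to the family only if it is zero. This completes the proof of (V).

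For comparison, on both bilinear surfaces in Minkowski space $X$ and $P$ are linearly dependent null vectors. Where $X\ne0$, $P\cdot\delta X$ is proportional to $\delta(X^2)=0$. Where $X=0$, it equals $\delta(P\cdot X)=0$. So the symplectic form vanishes on these surfaces. The topological character found in [1] is therefore a property of the branch (5), and it is not shared by the largest first class theory.

We close with the limits of these results. As in [2], we have worked in the Hamiltonian formalism, without manifest world-volume covariance, and have not considered the option with second class constraints. The constraints can be irregular in the sense of [16], which is why we exhibited degrees of freedom through (27) and not by counting constraints. The reduction of (25) to the data (26) was proved globally only when the curves are the circles of $S^1\times T^{p-1}$. Finally, when both $p\ge3$ and $r\ge3$, the gauge theory (12) and the sufficiency in (IV) remain valid, but there are further branches, such as (23), which we have not classified.
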